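\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\para}[1]{\par\medskip\refstepcounter{theorem}\noindent\textsl{\thetheorem\ \ #1.}\ }
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}

\title{On the Hilbert Functions of Ideals and Points on a Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the Hilbert functions of the homogeneous ideals and of the finite subschemes of irreducible hypersurfaces, and of smooth hypersurfaces, of any given dimension and degree over $\CC$. We do the same for each smooth surface in $\PP^3$ whose Picard group is generated by a plane section. In each case the answer is given by the lexicographic ideals of a polynomial ring modulo a power of one variable. The geometry decides which variable.
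\end{abstract}

Let $X\subset\PP^{m+1}$ be a complex hypersurface of dimension $m$ and degree $d\ge2$, with equation $F$ and coordinate ring $R=\CC[x_0,\dots,x_{m+1}]/(F)$. Which functions are the Hilbert functions $j\mapsto\dim I_j$ of homogeneous ideals $I\subset R$? Which are the Hilbert functions $H_Z(j)=\dim (R/I_Z)_j$ of finite subschemes $Z\subset X$?

For projective space itself the two questions were answered by Macaulay \cite{M} and by Geramita, Maroscia and Roberts \cite{GMR}. If $F$ may be any form of degree $d$, one degenerates it to $x_0^d$ and applies the theorem of Clements and Lindstr\"om \cite{CL}. The difficulty is to take account of the irreducibility or smoothness of $X$, which this degeneration destroys. For points on irreducible plane curves the answer is the condition of Gruson and Peskine \cite{GP} that the numerical character have no gaps. In higher dimension there is work on the quadric surface (see \cite{Ra}, \cite{KK}). There are also necessary conditions, going back to Davis \cite{D} and extended in \cite{BGM}, which apply when Macaulay's bound is attained. To our knowledge no classification was known even for surfaces of arbitrary degree. In this paper we give one in every dimension and degree.

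Some numerical definitions are needed to state it. The Hilbert function of $R$ is
$$
h_m(j)=\binom{j+m+1}{m+1}-\binom{j-d+m+1}{m+1},
$$
where $\binom ab=0$ for $a<b$. For $0\le c\le m$ this is also the Hilbert function of
$$
T_{m,c}=\CC[x_0,\dots,x_{m+1}]/(x_{c+1}^d).
$$
We order monomials lexicographically with $x_0>\dots>x_{m+1}$, so the nilpotent variable is never the largest one. A {\em segment} is the set of the $v$ largest nonzero monomials of some degree in $T_{m,c}$. Let $g_{m,c}(v)$ be the number of nonzero monomials obtained by multiplying such a segment by the variables. It does not depend on the degree (see (\ref{segments})). A function $q\colon\NN\to\NN$ is {\em $(m,c)$-admissible} if
$$
q(j)\le h_m(j)\quad\text{and}\quad q(j+1)\ge g_{m,c}(q(j))\qquad\text{for all }j\ge0 .
$$
Such a function is {\em cofinite} if $q(j)=h_m(j)$ for $j\gg0$. We write $\Delta f(j)=f(j)-f(j-1)$, and we record the Hilbert function of a finite subscheme $Z\subset X$ by
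$$
q_Z(j)=h_{m-1}(j)-\Delta H_Z(j).
$$
Finally, we say that a collection of hypersurfaces of dimension $m$ and degree $d$ {\em has class $c$} if both of the following hold:
\begin{itemize}
\item the Hilbert functions of the homogeneous ideals of their coordinate rings are exactly the $(m,c)$-admissible functions;
\item the functions $q_Z$ of their finite subschemes are exactly the cofinite $(m-1,c)$-admissible functions.
\end{itemize}
We prove:

\begin{theorem}\label{main}
Let $m\ge1$ and $d\ge2$.

(i)\quad The collection of all integral hypersurfaces of dimension $m$ and degree $d$ has class $0$. All the functions occur on the cone over any integral plane curve of degree $d$, and there $Z$ may be taken reduced.

(ii)\quad The collection of all smooth hypersurfaces of dimension $m$ and degree $d$ has class $\lfloor (m-1)/2\rfloor$. All the functions occur on the Fermat hypersurface.

(iii)\quad Every smooth surface $X\subset\PP^3$ of degree $d$ whose Picard group is generated by $\cO_X(1)$ has class $1$, and $Z$ may be taken reduced. In particular this holds for the very general surface of degree $d\ge4$.
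\end{theorem}

For points on surfaces the conditions are easy to write out. Any $v\ge1$ is uniquely of the form $h_1(k)+b$ with $k\ge0$ and $0\le b<\min(k+2,d)$. Put $\epsilon=\min(b,1)$. The proof of Lemma \ref{compare} gives
$$
g_{1,0}(v)=v+\min(k+2+\epsilon,\,d),\qquad g_{1,1}(v)=v+\min(k+2,\,d)+\epsilon .
$$
For instance, there are sets of points in $\PP^3$ with $\Delta H_Z=(1,3,6,10,11,12,13)$. They lie on four independent quartics, but never on an irreducible one. The sequence $(1,3,6,10,7,7)$ occurs on the Fermat quartic, but not on a very general quartic.

Part (ii) concerns smooth hypersurfaces collectively, and its finite schemes may be nonreduced. We do not find the Hilbert functions on each individual smooth hypersurface. For very general threefolds this would decide the conjecture of Griffiths and Harris \cite{GH} that the degree of every curve is divisible by $d$ when $d\ge6$.

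The paper has three sections. The first contains two lemmas on the functions $g_{m,c}$. The second shows that our conditions are necessary. Let $p_i$ be the polynomial which agrees with $h_i$ in large degrees, so that $p_0=d$, and let $\Lambda_c=\ZZ p_0+\dots+\ZZ p_c$. For $0\le c\le m$ consider the condition
\begin{itemize}
\item[$(N_c)$] The Hilbert polynomial $P$ of every coherent sheaf on $X$ satisfies $\Delta^{m-c}P\in\Lambda_c$.
\end{itemize}
The central result is that this divisibility condition on Hilbert polynomials controls Hilbert functions in every degree.

\medskip\noindent{\bf Theorem \ref{growth}.} {\em Let $X$ be a hypersurface over a field of characteristic $0$ which satisfies $(N_c)$. Then $\dim R_1V\ge g_{m,c}(\dim V)$ for every $j$ and every subspace $V\subset R_j$.}
\medskip

The proof is an induction by hyperplane sections, as in Green's proof of the theorems of Macaulay and Gotzmann \cite{G1}. We cut with generic hyperplanes and never pass to an algebraic closure, so that $(N_c)$ survives down to dimension $c$. There it excludes a case of equality, and this gain of one is carried back up by the induction. In the third section we construct ideals and finite schemes with all the admissible Hilbert functions, and we deduce Theorem \ref{main}.

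\section{Counting Segments}

This section is only about monomials. We write $T=T_{m,c}$. For a set $L$ of monomials, $T_tL$ is the set of nonzero products of elements of $L$ with monomials of degree $t$.

\para{Segments and Lexicographic Ideals}\label{segments}
Let $L\subset T_j$ be a segment with least element $u$. In the polynomial ring, a monomial of degree $j+t$ is $\ge ux_{m+1}^t$ if and only if it has a divisor of degree $j$ which is $\ge u$. A divisor of a monomial which is nonzero in $T$ is also nonzero in $T$. Hence
\begin{equation}\label{shadow}
T_tL=\{\text{nonzero monomials }w\in T_{j+t}\mid w\ge ux_{m+1}^t\},
\end{equation}
the comparison being made in the polynomial ring. In particular $T_tL$ is a segment.

Since $x_0$ is not a zero divisor, $x_0L$ is the segment of size $|L|$ in degree $j+1$. So $g_{m,c}(|L|)=|T_1L|$ is independent of $j$, and we may always take $j$ as large as we like. The function $g_{m,c}$ is nondecreasing. It is defined on all of $\NN$ if $m\ge1$. If $m=0$ it is defined for $v\le d$, and $g_{0,0}(v)=\min(v+1,d)$ for $v>0$.

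A {\em lexicographic ideal} of $T$ is an ideal spanned in each degree by a segment. By (\ref{shadow}) the Hilbert functions of these ideals are exactly the $(m,c)$-admissible functions.

If $c<m$, then $z=x_{m+1}$ is not a zero divisor and $T'=T/(z)$ is $T_{m-1,c}$. We write $\bar L$ for the set of elements of $L$ not divisible by $z$. It is a segment of $T'$ whose size depends only on $|L|$.

\begin{lemma}\label{restrict}
Let $c<m$, and let $L$ be a segment of $T_{m,c}$.

(i)\quad $g_{m,c}(|L|)=|L|+g_{m-1,c}(|\bar L|)$.

(ii)\quad Let $w_0,w_1,\dots$ be integers in the domain of $g_{m-1,c}$, almost all zero, with $w_i\ge g_{m-1,c}(w_{i+1})$ for all $i$. If $\sum w_i\ge|L|$, then $w_0\ge|\bar L|$.
\end{lemma}

\begin{proof}
(i) By (\ref{shadow}) the elements of $T_1L$ divisible by $z$ form $zL$. The others form $T'_1\bar L$.

(ii) Take the degree $j$ of $L$ large, and let $M_i$ be the segment of size $w_i$ in $T'_{j-i}$. The hypothesis says that $T'_1M_{i+1}\subset M_i$. So $T'_iM_i\subset M_0$.

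Suppose that $w_0<|\bar L|$. Then the least element $u$ of $\bar L$ is not in $M_0$. Let $\mu\in M_i$. By (\ref{shadow}) every nonzero monomial of $T'_j$ which is $\ge\mu x_m^i$ lies in $M_0$. Therefore $\mu x_m^i>u$. These two monomials have the same degree and do not involve $z$, so they first differ in one of the variables $x_0,\dots,x_{m-1}$. It follows that $\mu z^i>u$ as well. Thus the disjoint sets $z^iM_i$ all lie in $L\setminus\{u\}$, and $\sum w_i<|L|$.
\end{proof}

Next we compare the cases $c=m-1$ and $c=m$. For $m\ge1$ we consider expressions
\begin{equation}\label{expansion}
v=h_m(k_m)+\dots+h_1(k_1)+b,\qquad k_m\ge\dots\ge k_1\ge-1,\quad 0\le b\le h_0(k_1+1),
\end{equation}
in which $b=0$ if $k_1=-1$. Note that $h_0(k)=\min(k+1,d)$ for $k\ge-1$.

\begin{lemma}\label{compare}
(i)\quad Every $v\ge0$ has an expression (\ref{expansion}).

(ii)\quad If $k_1\ge d-2$ and $0<b<d$, then
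$$
g_{m,m-1}(v)=\sum_{i=1}^mh_i(k_i+1)+b\quad\text{and}\quad g_{m,m}(v)=g_{m,m-1}(v)+1 .
$$
In all other cases $g_{m,m}(v)=g_{m,m-1}(v)$.

(iii)\quad If $k_1\ge d-2$ and $b>0$, then a segment $L$ of size $v$ in $T_{m,m-1}$ has $|\bar L|=\sum_{i=2}^mh_{i-1}(k_i)+d$.
\end{lemma}

\begin{proof}
(i) Choose $k_m,\dots,k_1$ successively as large as possible. Since $\Delta h_i=h_{i-1}$, the remainder after the choice of $k_i$ is less than $h_{i-1}(k_i+1)$. This gives the required inequalities.

(ii) Let $c$ be $m-1$ or $m$, so that none of $x_0,\dots,x_{m-1}$ is nilpotent. The segment $L$ of size $v$ in a large degree $j$ consists of the $h_m(k_m)$ multiples of $x_0^{j-k_m}$, followed by $x_0^{j-k_m-1}L'$, where $L'$ is a segment of degree $k_m+1$ in $T/(x_0)$. If $k_m\ge0$, then $T_1L$ consists of the $h_m(k_m+1)$ multiples of $x_0^{j-k_m}$, followed by $x_0^{j-k_m-1}(T/(x_0))_1L'$.

We repeat this with $x_1,\dots,x_{m-1}$. It cuts $L$ into blocks of sizes $h_i(k_i)$ and a last block which, up to a common factor, is a segment $B$ of size $b$ and degree $k_1+1$ in the variables $y=x_m$ and $z=x_{m+1}$. We obtain
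$$
g_{m,c}(v)=\sum_{k_i\ge0}h_i(k_i+1)+b',
$$
where $b'$ is the number of nonzero monomials in $yB\cup zB$. If $b=0$ then $b'=0$. Let $b>0$. If $c=m$, then $z^d=0$ and $b'=\min(b+1,d)$. If $c=m-1$, then $y^d=0$. In this case $b'=b+1\le d$ when $k_1<d-2$, and $b'=b$ when $k_1\ge d-2$. This proves (ii).

(iii) The block of size $h_i(k_i)$ contains $h_{i-1}(k_i)$ monomials not divisible by $z$. The largest element of $B$ is $y^{d-1}z^{k_1+2-d}$. So $B$ contains one such monomial if $k_1=d-2$, and none if $k_1>d-2$. In both cases the last two blocks together contribute $d$.
\end{proof}

\section{Generic Sections of a Hypersurface}

In this section $K$ is any field of characteristic $0$. Let $F\in K[x_0,\dots,x_{m+1}]$ be a nonzero form of degree $d$, defining the hypersurface $X$ with coordinate ring $R$. We say that $X$ satisfies $(G_c)$ if $\dim R_1V\ge g_{m,c}(\dim V)$ for every $j$ and every $K$-subspace $V\subset R_j$.

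\para{The Generic Section}
Let $K'=K(\xi_0,\dots,\xi_m)$ be a field of rational functions, and let $\ell=x_{m+1}-\sum\xi_ax_a$. This form does not divide $F$, so it is not a zero divisor in $R_{K'}=R\otimes_KK'$. For $m\ge1$ the ring $R'=R_{K'}/(\ell)$ defines a hypersurface $X'$ of dimension $m-1$ and degree $d$ over $K'$. We call it the {\em generic section} of $X$.

For $V\subset R_j$ let $V'\subset R'_j$ be the image of $V_{K'}$. The kernel of the surjection $(R_1V)_{K'}\to R'_1V'$ contains $\ell V_{K'}$. Hence
\begin{equation}\label{basic}
\dim R_1V\ge\dim V+\dim R'_1V'.
\end{equation}

The next proof differentiates with respect to the hyperplane. This is a familiar device in the study of general hyperplane sections; compare \cite{G2}.

\begin{lemma}\label{lift}
Let $c<m$, and suppose that $X'$ satisfies $(G_c)$.

(i)\quad If $V\subset R_j$ and $L$ is a segment of $T_{m,c}$ with $\dim V\ge|L|$, then $\dim V'\ge|\bar L|$.

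(ii)\quad $X$ satisfies $(G_c)$.
\end{lemma}

\begin{proof}
(i) Let $V_i=\{u\in(R_{K'})_{j-i}\mid\ell^iu\in V_{K'}\}$, and let $W_i$ be its image in $R'_{j-i}$. Then $W_0=V'$. The kernel of $V_i\to W_i$ is $\ell V_{i+1}$, so $\dim V=\sum\dim W_i$.

The derivation $\partial_a=\partial/\partial\xi_a$ acts on $R_{K'}$, and it preserves $V_{K'}$ because $V$ is defined over $K$. So for $u\in V_{i+1}$ we have
$$
\partial_a(\ell^{i+1}u)=\ell^i\bigl(\ell\,\partial_au-(i+1)x_au\bigr)\in V_{K'} .
$$
As $i+1\ne0$ in $K$, the image of $x_au$ in $R'$ lies in $W_i$. The $x_a$ with $a\le m$ span $R'_1$. Therefore $R'_1W_{i+1}\subset W_i$, and $(G_c)$ for $X'$ gives $\dim W_i\ge g_{m-1,c}(\dim W_{i+1})$. Now apply Lemma \ref{restrict}(ii).

(ii) Take $|L|=\dim V$. By (\ref{basic}), part (i) and Lemma \ref{restrict}(i),
$$
\dim R_1V\ge|L|+g_{m-1,c}(|\bar L|)=g_{m,c}(|L|).\qedhere
$$
\end{proof}

\begin{lemma}\label{inherit}
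Suppose that $X$ satisfies $(N_c)$. Then it satisfies $(N_i)$ for $0\le i\le c$. If $c<m$, then $X'$ satisfies $(N_c)$.
\end{lemma}

\begin{proof}
The first assertion holds because $\Delta p_i=p_{i-1}$ and $\Delta p_0=0$.

For the second, let $Y$ be the scheme of pairs $(x,H)$ with $x\in X$ and $H$ a hyperplane through $x$. The projection $\pi\colon Y\to X$ is a projective bundle, and the dual projective space supplies a relative $\cO_Y(1)$. So the Grothendieck group of coherent sheaves on $Y$ is generated by the sheaves $\pi^*\cF\otimes\cO_Y(a)$ with $\cF$ coherent on $X$ \cite[\S7]{Q}.

The generic fiber of $Y$ over the dual projective space is $X'$. Restriction to this fiber is exact, and every coherent sheaf on $X'$ extends to $Y$. Hence the Grothendieck group of $X'$ is generated by the cokernels of the maps $\ell\colon\cF_{K'}(-1)\to\cF_{K'}$. These maps are injective, since the generic hyperplane contains no associated point of $\cF_{K'}$. So if $\cF$ has Hilbert polynomial $P$, the cokernel has Hilbert polynomial $\Delta P$. Finally $\Delta^{m-1-c}(\Delta P)=\Delta^{m-c}P\in\Lambda_c$.
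\end{proof}

We now need a persistence statement of the kind proved by Gotzmann \cite{Go}. The last step of its proof is a form of the regularity criterion of Bayer and Stillman \cite{BS}. We grade the ideal $RV$ so that $V$ has degree $0$. We call a graded module over a polynomial ring {\em linearly presented} if its generators have degree $0$ and its minimal relations have degree $1$.

\begin{lemma}\label{persist}
Suppose that for every $i<m$ the iterated generic section of $X$ of dimension $i$ satisfies $(G_i)$. Let $k_m\ge\dots\ge k_1\ge d-2$ and $1\le b\le d$, and put
$$
P(t)=\sum_{i=1}^mh_i(k_i+t)+b .
$$
If $V\subset R_j$ satisfies $\dim V\ge P(0)$ and $\dim R_1V\le P(1)$, then $\dim R_tV=P(t)$ for all $t\ge0$, and $RV$ is linearly presented.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $M=(RV)_{K'}$. Since $\ell$ is not a zero divisor on $M$, the module $M$ has the same graded Betti numbers as the module $M/\ell M$ over $K'[x_0,\dots,x_m]$.

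If $m=0$, then $b\le\dim V\le\dim R_1V\le b$. So $M/\ell M$ vanishes in degree $1$, hence in all positive degrees. Both assertions follow.

Let $m\ge1$, and put $P'(t)=\sum_{i=2}^mh_{i-1}(k_i+t)+d$. This is a function of the same form as $P$, in dimension $m-1$. Since $k_1\ge d-2$, we have $\Delta P(t)=P'(t)$ for $t\ge1$. Lemma \ref{lift}(i) with $c=m-1$ and Lemma \ref{compare}(iii) give $\dim V'\ge P'(0)$. By (\ref{basic}),
\begin{equation}\label{squeeze}
\dim R'_1V'\le\dim R_1V-\dim V\le P(1)-P(0)=P'(1).
\end{equation}
By induction $M'=R'V'$ is linearly presented and has Hilbert function $P'$. So equality holds throughout (\ref{squeeze}). In particular $\dim V=P(0)$, and the surjection $M/\ell M\to M'$ is bijective in degree $1$.

Let $U$ be the kernel of this surjection in degree $0$. It is killed by all linear forms, so it is a submodule of $M/\ell M$. The module $(M/\ell M)/U$ is generated in degree $0$, and its map to $M'$ is bijective in degrees $0$ and $1$. Since $M'$ is linearly presented, this map is an isomorphism. We thus have an exact sequence
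$$
0\to U\to M/\ell M\to M'\to0 .
$$
It gives $\dim M_t-\dim M_{t-1}=P'(t)$ for $t\ge1$, whence $\dim M_t=P(t)$. Both $U$ and $M'$ are linearly presented. Hence so are $M/\ell M$, $M$ and $RV$.
\end{proof}

\begin{theorem}\label{growth}
Let $X$ be a hypersurface over a field of characteristic $0$ which satisfies $(N_c)$. Then $\dim R_1V\ge g_{m,c}(\dim V)$ for every $j$ and every subspace $V\subset R_j$.
\end{theorem}

\begin{proof}
We use induction on $m$, for all fields at once. If $c<m$, then $X'$ satisfies $(N_c)$ by Lemma \ref{inherit}. So $X'$ satisfies $(G_c)$, and then $X$ does by Lemma \ref{lift}(ii).

Let $c=m$. By Lemma \ref{inherit} and induction, the iterated generic sections of $X$ satisfy the hypothesis of Lemma \ref{persist}. Suppose that $V$ has dimension $v$ and that $\dim R_1V<g_{m,m}(v)$. We claim that $v=P(0)$ and $\dim R_1V=P(1)$ for a function $P$ as in that lemma with $0<b<d$.

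If $m=0$, then $\dim R_1V\ge v$. The formula for $g_{0,0}$ therefore forces $0<v<d$ and $\dim R_1V=v$, and we take $b=v$. If $m\ge1$, then $X$ satisfies $(N_{m-1})$, so $\dim R_1V\ge g_{m,m-1}(v)$ by the case already treated. The claim now follows from Lemma \ref{compare}(i) and (ii).

By Lemma \ref{persist} the coherent sheaf associated to $RV$ has Hilbert polynomial $\sum_{i=1}^m p_i(k_i+t)+b$. By $(N_m)$ this polynomial lies in $\Lambda_m$. The operator $\Delta$ is a nilpotent endomorphism of $\Lambda_m$, so $\Lambda_m$ is stable under translations of $t$. Hence the constant $b$ lies in $\Lambda_m$. But $p_i$ has degree $i$, so the constants in $\Lambda_m$ are the multiples of $p_0=d$. This contradicts $0<b<d$.
\end{proof}

It remains to verify $(N_c)$ in the cases which interest us.

\begin{lemma}\label{examples}
Let $K=\CC$ and $m\ge1$.

(i)\quad If $X$ is integral, it satisfies $(N_0)$. If in addition every subvariety of codimension $1$ has degree divisible by $d$, it satisfies $(N_1)$.

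(ii)\quad If $X$ is smooth and $2c<m$, it satisfies $(N_c)$.
\end{lemma}

\begin{proof}
(i) It is enough to test the structure sheaves of the subvarieties $Y\subset X$, since they generate the Grothendieck group. The polynomial $\Delta^{m-c}P$ is $p_c$ if $Y=X$. It is $\deg Y$ if $Y$ has codimension $c$, and it is $0$ if $Y$ has larger codimension.

(ii) By the Lefschetz hyperplane theorem and duality, $H^*(X,\ZZ)$ has no torsion, and for $2i<m$ the group $H^{2i}(X,\ZZ)$ is generated by the $i$th power of the hyperplane class $H$. On a finite complex without torsion in its cohomology, the first nonzero component of the Chern character of any virtual bundle is an integral class \cite[\S2.5]{AH}.

Let $\eta=[\cO_X]-[\cO_X(-1)]$. Then $\mathrm{ch}(\eta^i)$ begins with $H^i$, and $\eta^i$ has Hilbert polynomial $p_{m-i}$. Given a coherent sheaf $\cF$ with Hilbert polynomial $P$, we can therefore choose integers $a_0,\dots,a_c$ in turn so that $\mathrm{ch}([\cF]-\sum a_i\eta^i)$ vanishes in degrees $\le2c$. By Riemann--Roch, $P-\sum a_ip_{m-i}$ has degree less than $m-c$. So $\Delta^{m-c}P=\sum a_ip_{c-i}\in\Lambda_c$.
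\end{proof}

\para{The Genus of Curves on a Threefold}
Here is one consequence for Hilbert polynomials. Let $X\subset\PP^4_{\CC}$ be smooth, and let $C\subset X$ be any closed subscheme of dimension $1$. Write its degree as $ad+b$ with $0\le b<d$. Then
$$
p_a(C)\le1+\tfrac12ad(a+d-4)+ab+\tfrac12b(b-3).
$$
Indeed, by Theorem \ref{growth} and Lemma \ref{examples}(ii) the ideal of $C$ has the Hilbert function of a lexicographic ideal of $T_{3,1}$. By (\ref{shadow}) the least monomial of that ideal in degree $j\gg0$ is a fixed monomial times a power of $x_4$. It does not involve $x_0$, since otherwise the quotient would grow quadratically. If the fixed monomial is $x_1^{a}x_2^{b}x_3^e$, then the number of smaller monomials is
$$
\sum_{0\le i<a}h_1(j-i)+\sum_{0\le i<b}(j-a-i+1)+e .
$$
The coefficient of $j$ shows that these are the same $a$ and $b$ as before, and the constant term gives the bound. For $d=5$ this contains the Castelnuovo bound which Liu and Ruan \cite{LR} obtained using stability conditions.

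\section{Realizing the Admissible Functions}

We return to $K=\CC$. Let $0\le c\le m-1$. A {\em split section of codimension $c+1$} of $X$ is its intersection with a linear space of codimension $c+1$ on which $F$ restricts to a product $\lambda_0\cdots\lambda_{d-1}$ of pairwise nonproportional linear forms. Our constructions replace powers of variables by products of linear forms, as in Hartshorne \cite{H}. The reduced schemes below are analogues on $X$ of the $k$-configurations in projective space of \cite{GHS}.

\begin{lemma}\label{ideals}
If $X$ has a split section of codimension $c+1$, then every $(m,c)$-admissible function is the Hilbert function of an ideal of $R$.
\end{lemma}

\begin{proof}
Choose coordinates so that $F\equiv\lambda_0\cdots\lambda_{d-1}$ modulo $(x_0,\dots,x_c)$ and so that $x_{c+1}$ appears in every $\lambda_a$. For a nonzero monomial $u$ of $T_{m,c}$, let $\tilde u\in R$ be obtained by replacing its factor $x_{c+1}^a$ with $\lambda_0\cdots\lambda_{a-1}$. Since $x_{c+1}^d$ appears in $F$, the $\tilde u$ form a basis of $R$. So it is enough to show that if $L$ is a lexicographic ideal, then the span $I$ of the $\tilde u$ with $u\in L$ is an ideal.

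Let $u\in L$ have exponent $a$ in $x_{c+1}$. The space $R_1$ is spanned by $\lambda_a$ and the $x_i$ with $i\ne c+1$. The products $x_i\tilde u$ are in $I$, and so is $\lambda_a\tilde u$ if $a<d-1$.

If $a=d-1$, then $\lambda_a\tilde u$ lies in the ideal $u'\cdot(x_0,\dots,x_c)R$, where $u'$ is the part of $u$ involving $x_0,\dots,x_c$. So it is a combination of elements $\tilde w$ with $w$ divisible by $u'x_i$ for some $i\le c$. Each such $w$ is larger than $ux_{m+1}$, and so it lies in $L$ by (\ref{shadow}).
\end{proof}

\para{Finite Schemes of a Given Type}
Now let $T=T_{m-1,c}$, and let $L\subset T$ be a lexicographic ideal of finite colength. We say that a finite scheme $Z\subset X$ has {\em type $L$} if $\Delta H_Z(j)=\dim(T/L)_j$ for all $j$. For the sake of induction we also allow $c=-1$ and $m\ge0$, with $T=\CC[x_0,\dots,x_m]/(x_0^d)$.

If $c\ge0$, then $(L:x_0)$ is again a lexicographic ideal of $T$, and its colength is smaller unless $L=T$. The image $L_0$ of $L$ in $T/(x_0)\cong T_{m-2,c-1}$ is also lexicographic.

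\begin{lemma}\label{residual}
Let $c\ge0$, let $H\not\subset X$ be a hyperplane, and let $Z\subset X$ be finite. Suppose that $Z\cap H\subset X\cap H$ has type $L_0$, and that the residual scheme $Z^*$ defined by $(\cI_Z:\cI_H)$ has type $(L:x_0)$. Then $Z$ has type $L$.
\end{lemma}

\begin{proof}
We have $\dim(T/L)_j=\dim(T/(L:x_0))_{j-1}+\dim(T/(L,x_0))_j$. So we must show that $H_Z(j)=H_{Z^*}(j-1)+H_{Z\cap H}(j)$ for $j\ge0$. This holds if the sequence
$$
0\to\cI_{Z^*}(j-1)\to\cI_Z(j)\to\cI_{Z\cap H,H}(j)\to0
$$
of sheaves on $\PP^{m+1}$ is exact on global sections.

Suppose that $L_0$ vanishes in degrees $\le j$. Then $H_{Z\cap H}(j)=h_{m-1}(j)$. So every form of degree $j$ on $H$ which vanishes on $Z\cap H$ is a multiple of $F|_H$, and it lifts to a multiple of $F$.

Otherwise $L$ contains a monomial of some degree $i\le j$ which is not divisible by $x_0$. If $i=0$, then $Z^*$ is empty. If $i>0$, then $L\supset x_0T_{i-1}$, so $\Delta H_{Z^*}$ vanishes in degrees $\ge j-1$. In both cases $H^1(\cI_{Z^*}(j-1))=0$.
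\end{proof}

\begin{lemma}\label{points}
Let $0\le c\le m-1$, and let $L\subset T_{m-1,c}$ be a lexicographic ideal of finite colength.

(i)\quad If $X$ has a split section of codimension $c+1$, then $X$ contains a finite scheme of type $L$.

(ii)\quad Suppose that $c=m-1$ and $X$ is reduced, or that $c=0$ and $X$ is a cone over a reduced plane curve. Then $X$ contains a reduced finite scheme of type $L$.
\end{lemma}

\begin{proof}
Both inductions start from the case in which $c=-1$ and $F=\lambda_0\cdots\lambda_{d-1}$ is a product of nonproportional linear forms. Put $\ell_{0,a}=\lambda_a$ for $a<d$. Choose the remaining linear forms $\ell_{i,a}$, for $0\le i\le m$ and $a\ge0$, and one more form $z$, to be very general. For $\alpha,\beta\in\NN^{m+1}$ let $y_\alpha$ be the point where all the $\ell_{i,\alpha_i}$ vanish, and let $f_\beta=\prod_i\prod_{a<\beta_i}\ell_{i,a}$. Then $f_\beta(y_\alpha)\ne0$ if and only if $\beta_i\le\alpha_i$ for all $i$. So the forms $z^{j-|\beta|}f_\beta$ with $|\beta|\le j$ are independent, and hence are a basis of the forms of degree $j$.

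Let $A$ be the set of exponents of the monomials which are nonzero in $T/L$, and let $Z=\{y_\alpha\mid\alpha\in A\}$. The basis elements with $\beta\notin A$ vanish on $Z$, and those with $\beta\in A$ are independent on $Z$. So $Z$ has type $L$. Each $y_\alpha$ with $\alpha_0<d$ is a general point of a component of $X$. Thus these are smooth points of $X$, and they can be made to avoid any given closed subset which contains no component of $X$.

(i) Let $Y$ be the split section, cut out by $x_0,\dots,x_c$. The preceding construction on $Y$ gives a smooth point $y_\alpha$ of $Y$ for each nonzero monomial $x^\alpha$ of $T$ in the variables $x_{c+1},\dots,x_m$. At this point $X$ is smooth, and the dehomogenizations of $x_0,\dots,x_c$ extend to a regular system of parameters, which we fix.

Let $Z_\alpha\subset X$ be defined at $y_\alpha$ by the additional parameters and by the monomials $\mu$ in $x_0,\dots,x_c$ such that $\mu x^\alpha\in L$. It is finite, and it is empty for almost all $\alpha$. Put $Z(L)=\bigcup Z_\alpha$. With $H=\{x_0=0\}$, the scheme $Z(L)\cap H$ is the scheme $Z(L_0)$ constructed in the same way on $X\cap H$. The residual scheme is $Z(L:x_0)$. Also $Z(T)$ is empty. So $Z(L)$ has type $L$ by Lemma \ref{residual} and induction on $c$ and on the colength of $L$.

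(ii) We show by the same induction that there is a reduced $Z$ of type $L$ which avoids a given closed set $B$ containing no component of $X$. Let $H$ be a general hyperplane in the first case. In the second case let $H$ be the cone over a general line of the plane. Then $X\cap H$ is reduced and has no component in $B$. If $c=0$, it is a union of $d$ distinct hyperplanes of $H$. If $c>0$, it falls under the first case again.

So there is a reduced $Z_0\subset X\cap H$ of type $L_0$ avoiding $B$. There is also a reduced $Z^*\subset X$ of type $(L:x_0)$ avoiding $B\cup H$. By Lemma \ref{residual} the union $Z_0\cup Z^*$ has type $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be $0$, $\lfloor(m-1)/2\rfloor$ or $1$ according to the case. In each case $c\le m-1$, and the hypersurfaces concerned satisfy $(N_c)$ by Lemma \ref{examples}.

If $I\subset R$ is a homogeneous ideal, then $R_1I_j\subset I_{j+1}$. So its Hilbert function is $(m,c)$-admissible by Theorem \ref{growth}. If $Z\subset X$ is finite, then the generic linear form $\ell$ is not a zero divisor modulo $I_Z$. So the image of $I_Z$ in $R'$ is an ideal of finite colength with Hilbert function $q_Z$. The generic section $X'$ satisfies $(N_c)$ by Lemma \ref{inherit}. Theorem \ref{growth}, applied to $X'$, shows that $q_Z$ is $(m-1,c)$-admissible.

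For the converse, by (\ref{segments}) and Lemmas \ref{ideals} and \ref{points} it is enough to exhibit split sections of codimension $c+1$. In (i) we take the cone over a general line section of the plane curve. In (iii) we take a general line section of the surface. In these two cases Lemma \ref{points}(ii) gives reduced schemes. The last sentence of (iii) is the Noether--Lefschetz theorem.

In (ii) let $F=x_0^d+\dots+x_{m+1}^d$ and $\zeta^d=-1$. Impose $x_{2i}=\zeta x_{2i+1}$ for $0\le i<\lfloor m/2\rfloor$, and also $x_{m-1}=0$ if $m$ is odd. These are $\lceil m/2\rceil=c+1$ independent linear equations. On the space which they define, $F$ restricts to $x_m^d+x_{m+1}^d$, which has $d$ distinct linear factors.
\end{proof}

\end{document}
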